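\documentclass[12pt,a4paper,reqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of linear spread for an infection\\ on the zero range process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles move on $\ZZ$ as a symmetric zero range process in equilibrium. Those starting on the left half-line carry an infection, which is passed on at contact. Baldasso and Teixeira showed that the rightmost infected particle has positive and finite velocity. We give a short proof of their result. A one-step drift computation shows that the velocity is of order one up to a small power of time, and a single induction removes this power from both bounds at once. No decoupling in time and no sprinkling are needed. The argument yields stretched exponential error bounds and covers all non-decreasing Lipschitz rate functions that are positive on occupied sites.
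\end{abstract}

\section{Introduction}

An infection carried by moving individuals is expected to invade space at a linear rate. When the individuals are independent random walks, this is a theorem of Kesten and Sidoravicius~\cite{ks}. Baldasso and Teixeira~\cite{bt} proved it for an interacting population, the one-dimensional zero range process. The purpose of this note is to give a simpler proof of their result.

In the zero range process $(\eta_t)_{t\ge 0}$, a site of $\ZZ$ holding $k$ particles sends one of them to each of its two neighbours at rate $g(k)/2$. We suppose that, for some $\Gamma<\infty$,
\begin{equation}\label{eq:g}
g(0)=0<g(1) \qquad\text{and}\qquad 0\le g(k+1)-g(k)\le\Gamma \quad\text{for all } k\ge 0.
\end{equation}
This includes the rates of~\cite{bt}, whose increments are also bounded away from zero. Under $\PP_\rho$, the process starts from its product invariant measure of density $\rho>0$.

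Initially, the infected particles are those in $(-\infty,0]$. Any particle that finds itself on the same site as an infected one is infected from then on. The \emph{front} $r_t$ is the position of the rightmost infected particle at time $t$.

\begin{teo}[Finite velocity]\label{teo:finite}
For every $\rho>0$ there are $v_+,C\in(0,\infty)$, depending only on $\rho$ and $g$, such that for all $L>0$,
\[
\PP_\rho\big[r_t\ge v_+t+L \text{ for some } t\ge 0\big]\le Ce^{-L^{1/260}}.
\]
\end{teo}

\begin{teo}[Positive velocity]\label{teo:positive}
For every $\rho>0$ there are $v_-,C\in(0,\infty)$, depending only on $\rho$ and $g$, such that for all $L>0$,
\[
\PP_\rho\big[r_t\le v_-t-L \text{ for some } t\ge 0\big]\le Ce^{-L^{1/260}}.
\]
\end{teo}

These statements imply Theorems~1.1 and~1.2 of~\cite{bt}, where the right-hand sides are $c\exp(-c^{-1}\log^{5/4}L)$. We have not tried to optimise the exponent.

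\paragraph{Proof overview.}
Let $D_t$ be the distance from the front to the second infected particle. The front itself has a drift only when $D_t=0$, but the corrected position
\[
r_t+\frac{1}{D_t+2}
\]
always has a positive drift, at least $g(1)(D_t+2)^{-3}$. In equilibrium, large gaps and large piles are exponentially rare. It follows that, with very high probability, the front advances by an amount between $N^4$ and $N^6$ in time $N^5$.

This rough estimate says that the front is much faster than diffusion, and that is enough to make it linear. Cut a time interval of length $N^{10}$ into steps of length $N^5$, and cut space into columns of width $N^6$. The columns are much wider than the diffusive length $N^5$, so they are almost independent, and few of them contain a starting point for a step of atypical speed. By the rough estimate, the front leaves each column after at most $N^2$ of its $N^5$ steps. Atypical steps are therefore negligible, and both velocity bounds pass from one scale to the next with a summable loss.

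\paragraph{Decoupling.}
The proof in~\cite{bt} rests on a decoupling between boxes separated in \emph{time}, obtained by raising the density and repeatedly matching the particles of two processes. It then uses one renormalisation for the upper bound. The lower bound needs a second one, over a family of allowed paths, and a version of the decoupling for pairs of densities. We neither use nor reprove these results. Our front never stays long in one place, so we only have to compare regions separated in \emph{space}. Gronwall's inequality suffices for this (Proposition~\ref{prop:decoupling}).

\paragraph{Related works.}
For independent walks, the bounds of~\cite{ks} were refined to a shape theorem in~\cite{ks2} and to a one-dimensional central limit theorem in~\cite{br}. Dauvergne and Sly~\cite{ds} allow healthy and infected particles to move at different rates. The drift produced by a second particle at the front is the mechanism behind the lower bounds of~\cite{ks,bhsst,bt}. Adding a bounded corrector to expose such a drift is a standard Lyapunov function device.

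Renormalisation driven by a horizontal decoupling at nearly diffusive distances appears in the work of Hil\'ario, Kious and Teixeira~\cite{hkt} on random walks in dynamic environments; see also~\cite{abhs}. As explained in~\cite{hkt}, such a decoupling does not by itself control paths that stall. Here the rough estimate fills that gap.

For the zero range process, a horizontal decoupling at linear distances is deduced in~\cite{bt} from the velocity bounds. Baldasso, Hil\'ario and Ornelas~\cite[Theorem~1.6]{bho} recently proved one at nearly diffusive distances, in all dimensions, using a construction with priorities. Proposition~\ref{prop:decoupling} is a cruder estimate of the same kind, and we claim no novelty for it. We prove it in full, by following discrepancies in the classical basic coupling.

\paragraph{Structure of the paper.}
Section~\ref{sec:zrp} recalls the construction of the process, and Section~\ref{sec:decoupling} proves the decoupling. The rough estimate is in Section~\ref{sec:infection}. Section~\ref{sec:velocity} contains the induction and the proof of the two theorems.

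\section{The zero range process}\label{sec:zrp}

We fix $g$ and $\rho$ and write $\PP=\PP_\rho$. The letter $C$ denotes finite constants that may change from line to line. These constants, and the meaning of ``large'', depend only on $g$ and $\rho$.

There is a unique $\phi\in(0,\sup g)$ for which the probability distribution on $\NN_0$ with weights proportional to $\phi^k/(g(1)\cdots g(k))$ has mean $\rho$. Let $\mu_\rho$ be the product measure on $\NN_0^{\ZZ}$ with this marginal. The process started from $\mu_\rho$ exists, and its law is invariant under shifts of space and time; see~\cite{andjel} and~\cite[Chapter~2]{kl}. The form of the weights shows that $\eta_0(0)$ has an exponential tail, and that
\[
\EE[g(\eta_0(0))]=\phi, \qquad q:=\PP[\eta_0(0)=0]<1 .
\]

\subsection{A graphical construction}

We use the usual Poisson realisation of the process; see for instance~\cite{aaj}. Let $\mathcal P(x)$, $x\in\ZZ$, be Poisson processes on $\RR_+\times\RR_+\times\{-1,1\}$ with intensity $\mathrm{d}t\otimes\mathrm{d}u\otimes\frac12(\delta_{-1}+\delta_1)$, independent of each other and of $\eta_0$. At a point $(t,u,h)$ of $\mathcal P(x)$, a particle moves from $x$ to $x+h$ if $u\le g(\eta_{t-}(x))$. Each site emits on average $\phi$ particles per unit time, hence finitely many in bounded time. Almost surely no two jumps are simultaneous. Martingales refer to the filtration generated by $\eta_0$ and the Poisson points up to time $t$.

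For a finite interval $J\subset\ZZ$, let $\eta^J$ start from $\eta_0\mathbf 1_J$ and obey the same rule, except that particles leaving $J$ are erased. It is a function of $(\eta_0(x),\mathcal P(x))_{x\in J}$, so \emph{disjoint intervals give independent processes}. Moreover,
\begin{equation}\label{eq:order}
\eta^J_t\le\eta_t\qquad\text{for all } t\ge0 .
\end{equation}
Indeed, $g$ is non-decreasing. So, while~\eqref{eq:order} holds, every jump of $\eta^J$ is also a jump of $\eta$, and $\eta$ can jump alone only from a site where it has strictly more particles. Neither kind of jump destroys the order.

\section{Horizontal decoupling}\label{sec:decoupling}

Up to time $T$, the processes $\eta$ and $\eta^J$ agree except within a distance of about $\sqrt T$ from the complement of $J$.

\begin{prop}\label{prop:decoupling}
Let $T\ge1$, let $J$ be a finite interval, and let $x\in J$ be at distance $\ell$ from $\ZZ\setminus J$. Then
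\[
\PP\big[\eta_t(x)\ne\eta^J_t(x)\text{ for some }t\le T\big]\le CT^2e^{-\ell/\sqrt T}.
\]
\end{prop}

\begin{proof}
Taking $C\ge e$, we may assume $\ell\ge2$. Set
\[
m_t(y)=\EE\big[\eta_t(y)-\eta^J_t(y)\big],\qquad a_t(y)=\EE\big[g(\eta_t(y))-g(\eta^J_t(y))\big].
\]
By~\eqref{eq:g} and~\eqref{eq:order}, we have $0\le a_t\le\Gamma m_t$ and $a_t\le\phi$. Write $\Delta a(y)=\frac12a(y-1)+\frac12a(y+1)-a(y)$. Counting the jumps into and out of $y$ gives
\[
m_t(y)=\int_0^t\Delta a_s(y)\dd s\qquad\text{for } y\in J.
\]
The weight $w(y)=e^{-|y-x|/\sqrt T}$ satisfies $\Delta w\le(\cosh(T^{-1/2})-1)w\le w/T$. Let $U(t)=\sum_{y\in J}w(y)m_t(y)$. The endpoints of $J$ are at distance at least $\ell-1$ from $x$, so summation by parts yields
\[
\sum_{y\in J}w(y)\Delta a_s(y)\le\sum_{y\in J}a_s(y)\Delta w(y)+\phi e^{-(\ell-1)/\sqrt T}
\le\frac{\Gamma}{T}U(s)+Ce^{-\ell/\sqrt T}.
\]
By Gronwall's inequality, $U(t)\le CTe^{-\ell/\sqrt T}$ for all $t\le T$.

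The first disagreement at $x$ must come from a jump into $x$ made by $\eta$ and not by $\eta^J$. The expected number of such jumps up to time $T$ is
\[
\frac12\int_0^T\big(a_t(x-1)+a_t(x+1)\big)\dd t\le \frac{e\Gamma}{2}\int_0^TU(t)\dd t\le CT^2e^{-\ell/\sqrt T}. \qedhere
\]
\end{proof}

\section{The infection process}\label{sec:infection}

Jumps are to nearest neighbours, so the infected particles are always those at or to the left of the front. The front therefore follows a local rule. From $y$, it moves to $y+1$ when any particle jumps from $y$ to $y+1$, and to $y-1$ when the only particle at $y$ jumps to $y-1$. Otherwise it stays put. In particular, it always sits on an occupied site.

Whenever $\eta_s(x)\ge1$, let $(r^{x,s}_t)_{t\ge s}$ be the path that starts from $x$ at time $s$ and follows this rule. Then $r_t=r^{r_0,0}_t$, and restarting a path from one of its own space-time points does not change it. A path could in principle escape to infinity in finite time. We count this as leaving every bounded interval, and Proposition~\ref{prop:rough} shows that it almost surely does not happen.

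For a configuration $\eta$ and a site $x$, define
\begin{align*}
D(\eta,x)&=\min\{d\ge0:\eta(x-d)+\dots+\eta(x)\ge2\},\\
z(\eta,x)&=2+D(\eta,x)+\eta(x-D(\eta,x))+\eta(x)+\eta(x+1).
\end{align*}
These are finite along the whole trajectory, since every half-line always holds infinitely many particles. Under $\mu_\rho$, the probability that $D(\eta,0)>k$ is at most $(k+1)q^k$. If $D(\eta,0)\le k$ and $\eta\le k$ on $[-k,1]$, then $z(\eta,0)\le4k+2$. Hence $z(\eta,0)$ has an exponential tail, and there is $\kappa>0$ with
\begin{equation}\label{eq:moment}
\EE\big[e^{\kappa z(\eta_0,0)}\big]<\infty .
\end{equation}

When the configuration is $\eta$ and the front is at an occupied site $r$, put
\[
\Phi=r+f(D(\eta,r)),\qquad\text{where } f(d)=\frac1{d+2}.
\]
The \emph{drift} $b(\eta,r)$ is the sum, over all possible particle jumps, of the rate of the jump times the resulting increment of $\Phi$.

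\begin{lemma}\label{lemma:drift}
Write $z=z(\eta,r)$. The jumps that change $\Phi$ have total rate at most $\Gamma z$, and each changes it by at most $2$. Moreover,
\[
g(1)z^{-3}\le b(\eta,r)\le2\Gamma z .
\]
\end{lemma}

\begin{proof}
Let $D=D(\eta,r)$. Only jumps from $r-D$, $r$ or $r+1$ can change the pair $(r,D)$. Since $g(k)\le\Gamma k$ and $0<f\le\frac12$, this gives everything except the lower bound on $b$. As $z\ge D+2$, it remains to show that $b\ge g(1)(D+2)^{-3}$. Note that $f$ is decreasing and convex.

Suppose $D=0$, that is, $\eta(r)\ge2$. Only jumps from $r$ matter. A jump to the right advances the front, a jump to the left does not move it, and after either one the new value of $D$ is at most $1$. Thus
\[
b\ge g(\eta(r))\Big(\frac12+f(1)-f(0)\Big)=\frac{g(\eta(r))}3\ge\frac{g(1)}8 .
\]

Suppose $D\ge1$. The single particle at $r$ makes a symmetric step and takes the front with it, so the term $r$ of $\Phi$ has no drift. A jump from $r+1$ can only decrease $D$, and so can only increase $\Phi$. At each of the sites $r$ and $r-D$, a jump towards the other site turns $D$ into $D-1$. The opposite jump has the same rate and turns $D$ into at most $D+1$. By convexity both sites contribute non-negatively to $b$. Keeping only the contribution of $r$, we get
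\[
b\ge\frac{g(1)}2\big(f(D-1)+f(D+1)-2f(D)\big)=\frac{g(1)}{(D+1)(D+2)(D+3)}\ge\frac{g(1)}{(D+2)^3}. \qedhere
\]
\end{proof}

We can now prove the rough estimate.

\begin{prop}\label{prop:rough}
For every large integer $N$, the following holds with probability at least $1-e^{-N^{1/5}}$. If $\eta_0(0)\ge1$, then
\[
\sup_{t\le N^5}|r^{0,0}_t|\le N^6\qquad\text{and}\qquad r^{0,0}_{N^5}\ge N^4 .
\]
\end{prop}

\begin{proof}
Let $Z_t=\max_{|x|\le N^6}z(\eta_t,x)$, and consider the event
\[
A=\Big\{\frac1{N^5}\int_0^{N^5}Z_t\dd t\le N^{1/4}\Big\}.
\]
By the inequalities of Markov and Jensen, stationarity and~\eqref{eq:moment},
\begin{equation}\label{eq:A}
\PP[A^c]\le e^{-\kappa N^{1/4}}\,\EE\big[e^{\kappa Z_0}\big]\le CN^6e^{-\kappa N^{1/4}} .
\end{equation}

We now work on $\{\eta_0(0)\ge1\}$, where $r_t=r_t^{0,0}$. Write $\Phi_t$, $b_t$, $z_t$ for the values of $\Phi$, $b$, $z$ at $(\eta_t,r_t)$. Let $\sigma=N^5\wedge\inf\{t:|r_t|>N^6\}$, so that $z_t\le Z_t$ for $t<\sigma$, and set
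\[
M_t=\Phi_{t\wedge\sigma}-\Phi_0-\int_0^{t\wedge\sigma}b_s\dd s .
\]
This is a compensated sum of jumps. By Lemma~\ref{lemma:drift}, the jumps have size at most $2$ and occur at rate at most $\Gamma z_t$. Since $e^y-1-y\le y^2$ for $|y|\le1$, the process
\[
\exp\Big(\theta M_t-4\Gamma\theta^2\int_0^{t\wedge\sigma}z_s\dd s\Big)
\]
is a supermartingale whenever $|\theta|\le\frac12$. Take $\theta=\pm N^{-3}$. On $A$, the subtracted term is at most $4\Gamma N^{-3/4}\le1$. The maximal inequality then gives
\begin{equation}\label{eq:M}
\PP\Big[\eta_0(0)\ge1,\ A,\ \sup_t|M_t|\ge N^4\Big]\le2e^{1-N}.
\end{equation}

Assume that $A$ holds and that $\sup_t|M_t|<N^4$. Then
\[
\Big|r_t-\int_0^tb_s\dd s\Big|\le N^4+1\qquad\text{for } t\le\sigma.
\]
The upper bound on $b$ gives $|r_t|\le2\Gamma N^{21/4}+N^4+1\le N^6$ for $t\le\sigma$. So the front does not exit $[-N^6,N^6]$, and $\sigma=N^5$. The lower bound on $b$ and Jensen's inequality give
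\[
r_{N^5}\ge g(1)\int_0^{N^5}Z_t^{-3}\dd t-N^4-1\ge g(1)N^{17/4}-N^4-1\ge N^4 .
\]
Finally, the bounds~\eqref{eq:A} and~\eqref{eq:M} add up to at most $e^{-N^{1/5}}$ for large $N$.
\end{proof}

\section{Finite and positive velocity}\label{sec:velocity}

\subsection{The box notation}

Let $N$ be a positive integer and $K\ge1$. Call a point $(x,s)$ \emph{$(N,K)$-bad} if $\eta_s(x)\ge1$ and at least one of the conditions
\begin{equation}\label{eq:good}
\sup_{t\le N^5}|r^{x,s}_{s+t}-x|\le N^6,\qquad\qquad \frac{N^5}{K}\le r^{x,s}_{s+N^5}-x\le KN^5
\end{equation}
fails. This event is determined by the values of $\eta$ in the box
\[
[x-N^6-1,\,x+N^6+1]\times[s,s+N^5].
\]
Its probability $p(N,K)$ does not depend on $(x,s)$ and is non-increasing in $K$. Proposition~\ref{prop:rough} says that
\begin{equation}\label{eq:trigger}
p(N,N)\le e^{-N^{1/5}}\qquad\text{for all large } N.
\end{equation}

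\subsection{Estimates on $p(N,K)$}

The next lemma lets us square the scale while hardly changing $K$.

\begin{lemma}\label{lemma:induction}
For all large $N$, and uniformly in $K\ge1$,
\[
p(N,K)\le e^{-N^{1/12}}\quad\text{implies}\quad p\big(N^2,K(1+5/N)\big)\le e^{-N^{1/6}} .
\]
\end{lemma}

\begin{proof}
Consider the grid of points $(x,iN^5)$ with integers $0\le x<N^{11}$ and $0\le i<N^5$. For $0\le j<N^5$, the $j$-th \emph{column} consists of the $N^{11}$ grid points with $jN^6\le x<(j+1)N^6$. A column is \emph{bad} if it contains an $(N,K)$-bad point. Let
\[
G=\{\text{no grid point is $(N,N)$-bad, and fewer than $5N$ columns are bad}\}.
\]

\emph{The event $G$ is likely.} Let $Y_j$ be the indicator that column $j$ is bad. It is a function of the trajectory of $\eta$, up to time $N^{10}$, on the sites of $[(j-1)N^6-1,(j+2)N^6]$. These sites are at distance at least $N^6$ from the complement of
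\[
J_j=[(j-2)N^6,(j+3)N^6)\cap\ZZ .
\]
Let $Y'_j$ be the same function evaluated at $\eta^{J_j}$. Proposition~\ref{prop:decoupling} with $T=N^{10}$, summed over these sites, gives $\PP[Y_j\ne Y_j']\le CN^{26}e^{-N}$. Hence
\[
\PP[Y'_j=1]\le N^{11}p(N,K)+CN^{26}e^{-N}\le N^{-6}.
\]
When $j$ ranges over one residue class modulo $5$, the intervals $J_j$ are disjoint, so the $Y_j'$ are independent. If $\sum_jY_j'\ge5N$, then some class contains $N$ indices with $Y_j'=1$. This has probability at most $5(N^5)^N(N^{-6})^N=5N^{-N}$. Using~\eqref{eq:trigger} for each of the $N^{16}$ grid points, we conclude that
\[
\PP[G^c]\le N^{16}e^{-N^{1/5}}+CN^{31}e^{-N}+5N^{-N}\le e^{-N^{1/6}} .
\]

\emph{On $G$, the origin is not $(N^2,K(1+5/N))$-bad.} Assume that $G$ holds and $\eta_0(0)\ge1$, and let $x_i=r^{0,0}_{iN^5}$. No grid point is $(N,N)$-bad. By induction on $i<N^5$, the point $(x_i,iN^5)$ is therefore an occupied grid point, the path stays within $N^6$ of $x_i$ during the next step, and
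\begin{equation}\label{eq:steps}
N^4\le x_{i+1}-x_i\le N^6 .
\end{equation}
In particular $|r^{0,0}_t|\le N^{11}\le(N^2)^6$ for $t\le N^{10}$, which is the first condition of~\eqref{eq:good} at scale $N^2$.

By~\eqref{eq:steps}, at most $N^2$ steps start in any one column. So at most $5N^3$ of the $N^5$ steps start in a bad column, and every other step has length between $N^5/K$ and $KN^5$. Adding up the steps, and using~\eqref{eq:steps} for the exceptional ones, we obtain
\[
\Big(1-\frac5{N^2}\Big)\frac{N^{10}}K\le r^{0,0}_{N^{10}}\le KN^{10}+5N^9 .
\]
For $N\ge3$ we have $1-5/N^2\ge(1+5/N)^{-1}$, and $K\ge 1$ gives $K+5/N\le K(1+5/N)$. This is the second condition of~\eqref{eq:good}.
\end{proof}

Fix a large integer $N_0$ and define
\[
N_{k+1}=N_k^2,\qquad K_0=N_0,\qquad K_{k+1}=K_k(1+5/N_k).
\]
Since $\sum_k1/N_k<\infty$, the sequence $K_k$ increases to a finite limit, which we call $K$ from now on. Starting from~\eqref{eq:trigger} and applying Lemma~\ref{lemma:induction} repeatedly, we get
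\begin{equation}\label{eq:pk}
p(N_k,K)\le p(N_k,K_k)\le e^{-N_k^{1/12}}\qquad\text{for all } k\ge0 .
\end{equation}

\subsection{Proof of Theorems~\ref{teo:finite} and~\ref{teo:positive}}

It remains to pass from the times $N_k^5$ to all times. Let $E_k$ be the event that no point $(x,iN_k^5)$, with integers $|x|\le2N_k^{21}$ and $0\le i\le N_k^{15}$, is $(N_k,K)$-bad. By~\eqref{eq:pk},
\[
\PP[E_k^c]\le CN_k^{36}e^{-N_k^{1/12}} .
\]
Suppose that $E_k$ holds and $|r_0|\le N_k^6$. By induction on $i\le N_k^{15}$, we have $|r_{iN_k^5}|\le(i+1)N_k^6\le2N_k^{21}$, and the step starting at time $iN_k^5$ satisfies~\eqref{eq:good} with $N=N_k$. Use the second condition of~\eqref{eq:good} for the steps completed by time $t$, and the first for the step in progress. This gives
\begin{equation}\label{eq:window}
\frac tK-3N_k^6\le r_t\le Kt+3N_k^6\qquad\text{for all } t\le N_k^{20}.
\end{equation}

By enlarging $C$, it suffices to prove the theorems for large $L$. Choose $k$ such that $N_k^{10}\le L<N_k^{20}$, and let
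\[
F=\{|r_0|\le N_k^6\}\cap\bigcap_{n\ge k}E_n .
\]
Since $r_0$ is the rightmost occupied site of $(-\infty,0]$,
\[
\PP[F^c]\le q^{N_k^6}+C\sum_{n\ge k}N_n^{36}e^{-N_n^{1/12}}\le Ce^{-N_k^{1/13}}\le Ce^{-L^{1/260}} .
\]
Given $t\ge0$, let $n\ge k$ be the least index with $t\le N_n^{20}$. If $n=k$ then $N_n^{10}\le L$, and otherwise $N_n^{10}=N_{n-1}^{20}<t$. In both cases, as $L$ is large,
\[
3N_n^6\le3(L+t)^{3/5}<\frac{L+t}{2K}.
\]
On $F$, the bound~\eqref{eq:window} at scale $n$ now yields
\[
\frac t{2K}-L<r_t<(K+1)t+L\qquad\text{for all } t\ge0 .
\]
Both theorems follow, with $v_-=1/(2K)$ and $v_+=K+1$. \qed

\begin{thebibliography}{99}

\bibitem{andjel}
E.~D. Andjel.
Invariant measures for the zero range process.
\emph{Ann. Probab.} 10 (1982), 525--547.

\bibitem{aaj}
E.~Andjel, I.~Armend\'ariz and M.~Jara.
Zero-range processes with rapidly growing rates.
\emph{Electron. J. Probab.} 26 (2021). arXiv:2004.12410.

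\bibitem{abhs}
W.~S. Arcanjo, R.~Baldasso, M.~R. Hil\'ario and R.~S. dos Santos.
Law of large numbers for ballistic random walks in dynamic random environments under lateral decoupling.
arXiv:2205.00282.

\bibitem{bho}
R.~Baldasso, M.~Hil\'ario and I.~Ornelas.
Epidemic phase transitions in the zero-range process.
arXiv:2607.22908 (2026).

\bibitem{bt}
R.~Baldasso and A.~Teixeira.
Spread of an infection on the zero range process.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 1898--1928. arXiv:1808.07907.

\bibitem{br}
J.~B\'erard and A.~Ram\'irez.
Fluctuations of the front in a one-dimensional model for the spread of an infection.
\emph{Ann. Probab.} 44 (2016). arXiv:1210.6781.

\bibitem{bhsst}
O.~Blondel, M.~R. Hil\'ario, R.~S. dos Santos, V.~Sidoravicius and A.~Teixeira.
Random walk on random walks: higher dimensions.
\emph{Electron. J. Probab.} 24 (2019). arXiv:1709.01253.

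\bibitem{ds}
D.~Dauvergne and A.~Sly.
Spread of infections in a heterogeneous moving population.
arXiv:2105.11947.

\bibitem{hkt}
M.~R. Hil\'ario, D.~Kious and A.~Teixeira.
Random walk on the simple symmetric exclusion process.
\emph{Comm. Math. Phys.} 379 (2020). arXiv:1906.03167.

\bibitem{ks}
H.~Kesten and V.~Sidoravicius.
The spread of a rumor or infection in a moving population.
\emph{Ann. Probab.} 33 (2005), 2402--2462.

\bibitem{ks2}
H.~Kesten and V.~Sidoravicius.
A shape theorem for the spread of an infection.
\emph{Ann. of Math.} 167 (2008), 701--766.

\bibitem{kl}
C.~Kipnis and C.~Landim.
\emph{Scaling Limits of Interacting Particle Systems}.
Springer, 1999.

\end{thebibliography}

\end{document}
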